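\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The vanishing identity for sums of tangles]{The vanishing identity of the adjoint Reidemeister torsion\\ for sums of tangles and knots}
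\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gang, Kim and Yoon conjectured that the inverses of the adjoint Reidemeister torsions of a hyperbolic knot add up to zero over a generic level set of the meridian trace, provided that the character variety consists of curves. We disprove this conjecture by computing the sum for an infinite family of hyperbolic knots in $S^3$, two of which have diagrams with eleven crossings. We also prove that the sum does vanish for every hyperbolic Montesinos knot with three rational tangles, and for all connected sums of such knots.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $M$ and meridian $\mu$. We write $\X(M)$ for the variety of irreducible $\mathrm{SL}_2(\C)$-characters of $\pi_1(M)$ and $\X^c_\mu(M)$ for the subset on which $\mu$ has trace $c$. The \emph{adjoint Reidemeister torsion} $\tau_\mu(M;\rho)\in\C^\ast$ is defined at each $\mu$-regular character \cite{Por97}. Under the condition
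\begin{itemize}
\item[(R)] for generic $c$, the set $\X^c_\mu(M)$ is finite and all its characters are $\mu$-regular,
\end{itemize}
we therefore have a rational function of $c$,
\[
\I(K)=\sum_{[\rho]\in\X^c_\mu(M)}\frac{1}{\tau_\mu(M;\rho)} .
\]
Gang, Kim and Yoon \cite{GKY} derived a vanishing identity for such sums from the 3d-3d correspondence. They stated it for all one-cusped hyperbolic manifolds and all slopes. For knots and meridians it reads as follows.

\begin{conjecture}\label{conj}
If $K$ is hyperbolic and every component of $\X(M)$ has dimension one, then $\I(K)=0$.
\end{conjecture}

The identity is known for the figure-eight knot \cite{GKY}, for hyperbolic twist knots and two-bridge knots \cite{Yoo22a,Yoo22b}, and for hyperbolic once-punctured torus bundles of tunnel number one \cite{TrY}. A companion conjecture on integrality is studied in \cite{TTY,TeY}. Porti and Yoon \cite{PY} extended $\tau_\mu$ and $\I$ to connected sums, taking one term for each connected component of $\X_\mu^c(M)$. They assumed that the summands satisfy (R) and that their longitudes generically have trace different from $\pm2$, and proved that $\I$ vanishes for a connected sum if it vanishes for all summands. This settles connected sums of hyperbolic two-bridge knots.

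In this paper we replace the connected sum by the sum of tangles, and find that Conjecture~\ref{conj} is false. We use Conway's notation: $[p/q]$ is the rational tangle with fraction $p/q$, $T+T'$ is the horizontal sum, $N(T)$ is the numerator closure, and $1/T$ is the reflection of $T$ in the NW--SE diagonal, so that $1/[p/q]=[q/p]$. For odd $n$ let
\[
K_n=N\left([\tfrac13]+[-\tfrac13]+[n]+\frac{1}{[\frac12]+[-\frac13]}\right).
\]
This is a knot of determinant $9|n+6|$. The knots $K_{\pm1}$ have diagrams with eleven crossings.

\begin{theorem}\label{thm:counter}
For every odd $n$ the knot $K_n$ is hyperbolic, satisfies \textup{(R)}, and every component of its character variety has dimension one. However,
\[
\I(K_n)=\pm\frac{2\,\bigl(4n-(n+1)c^2\bigr)}{(c^2-3)\bigl(4n^2-(n^2-8n-25)c^2-2(n+3)c^4\bigr)}\neq0 .
\]
\end{theorem}

For example, $\I(K_{-1})=\pm2/\bigl((c^2-3)(c^4-4c^2-1)\bigr)$. As $\I(K_n)$ is not a polynomial, the genus zero case of the integrality conjecture \cite[Conjecture 3.1]{GKY} fails too. The same method gives positive results.

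\begin{theorem}\label{thm:mont}
Every Montesinos knot $K=N([p_1/q_1]+[p_2/q_2]+[p_3/q_3])$, $q_i\ge2$, satisfies \textup{(R)}. If $K$ is hyperbolic, then $\I(K)=0$.
\end{theorem}

To pass to connected sums, we observe that the argument of \cite{PY} needs no hypothesis on longitudes.

\begin{theorem}\label{thm:sum}
Let $K$ be the connected sum of knots $J_1,\dots,J_k$ satisfying \textup{(R)}. For generic $c$, the torsion of \cite{PY} is defined and locally constant on $\X^c_\mu(M)$. If $\I(J_2)=\dots=\I(J_k)=0$, then $\I(K)=0$ if and only if $\I(J_1)=0$.
\end{theorem}

Together with \cite{Yoo22b}, the three theorems give the following.

\begin{corollary}
Let $K$ be a connected sum of hyperbolic knots, each of which is a two-bridge knot or a Montesinos knot with three rational tangles. Then $\I(K)=0$, whereas $\I(K\#K_n)\ne0$ for all odd $n$.
\end{corollary}

\begin{remark}
As in \cite{GKY,Yoo22a,Yoo22b,TrY}, we apply the residue theorem to a form whose residues are the inverse torsions. For $K_n$ this form has two further poles. At each of them, the two sides of a Conway sphere carry irreducible representations whose restrictions to the sphere have the same character but are not conjugate. Reducible restrictions to Conway spheres also play a special role in \cite{Til,PP}. We do not know whether Conjecture~\ref{conj} holds for all knots without closed essential surfaces.
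\end{remark}

Section~\ref{sec:review} reviews the torsion and the characters of the four-punctured sphere. Section~\ref{sec:tangle} expresses the torsion of a sum of tangles as a residue. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}, and Theorems~\ref{thm:mont} and~\ref{thm:sum} in Section~\ref{sec:mont}.

\section{Review on the torsion and the Conway sphere}\label{sec:review}

We write
\[
c=m+m^{-1},\qquad t=m^2,\qquad w=c^2-2=t+t^{-1}.
\]
The character variety and the torsion are defined over $\Q$, so it suffices to check (R) and to compute $\I(K)$ at one transcendental $c$. \emph{Unless stated otherwise, $c$ is transcendental.} We often use the same letter for a loop and its image under a representation.

\subsection{The torsion as a volume form}

In this subsection $c\neq\pm2$ is arbitrary. Let $\rho$ be an irreducible representation of $\pi_1(M)$ and let $\g=\mathfrak{sl}_2(\C)$ with the adjoint action. Evaluating on $\mu$ and on $\partial M$, and pairing with the traceless part of $\rho(\mu)$, gives maps $H^i(M;\g)\to\C$ for $i=1,2$. The representation is \emph{$\mu$-regular}, or simply \emph{regular}, if the first map is injective. Both maps are then isomorphisms, and $\tau_\mu(M;\rho)$ is the sign-refined torsion with respect to the preimages of $1$. We use the convention of \cite{GKY,Yoo22b}, in which an acyclic complex $C^1\to C^2$ has its determinant as torsion. The figure-eight knot then has
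\begin{equation}\label{eq:41}
\tau_\mu=\pm\tfrac12\sqrt{(c^2-1)(c^2-5)} .
\end{equation}

It is well known that torsion defines volume forms on character varieties \cite{Mar,Ben}, and Dubois \cite{Dub} cut such forms along Conway spheres. We need a version with fixed meridian trace. Let $X=M\cap X'$, where $X'$ is $S^3$, a ball meeting $K$ in two arcs, the boundary of such a ball, or a disc meeting $K$ twice. In the last three cases $X$ is a \emph{tangle} $T$, a four-punctured sphere $S$, or a pair of pants $P$. Choose a cell structure in which the pieces under consideration are subcomplexes and $\partial M=K\times\mu$ is a product. For a representation of $\pi_1(X)$ whose meridians have trace $c$, let $D^\ast(X)$ be the kernel of the surjective cochain map
\[
C^\ast(X;\g)\to C^{\ast-1}(K\cap X';\C),\qquad \alpha\mapsto\bigl(\sigma\mapsto\tr(\alpha(\sigma\times\mu)\rho(\mu))\bigr).
\]
The cells give $D^\ast(X)$ a volume element. By the long exact sequence and the multiplicativity of torsion \cite{Tur}, an irreducible $\rho$ is regular if and only if $D^\ast(M)$ is acyclic, and then $\tau_\mu$ is the torsion of $D^\ast(M)$ up to a sign independent of $\rho$.

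Let $\M(X)$ be the space of conjugacy classes of \emph{non-abelian} representations of $\pi_1(X)$ whose meridians have trace $c$. Such representations have centralizer $\{\pm1\}$, so $\M(X)$ is a complex space, possibly non-Hausdorff, with Zariski tangent space $H^1(D^\ast(X))$. For $X=T,S,P$ it is smooth of dimension $1,2,1$ respectively wherever $H^2(D^\ast(X))=0$. By duality this holds everywhere for $S$ and $P$. On this locus the volume element defines a nowhere vanishing algebraic volume form $\vol_X$.

\begin{lemma}\label{lem:glue}
The following hold with signs independent of the representation.
\begin{enumerate}[\upshape(a)]
\item For $T=T_1+T_2$, glued along $P$, we have $\vol_T=\pm\vol_{T_1}\vol_{T_2}/\vol_P$ wherever all four forms are defined.
\item Let $M=T\cup_ST'$ and let $\rho$ be irreducible on $S$. Then $\rho$ is regular if and only if $\M(T)$ and $\M(T')$ are smooth curves at $\rho$, with tangent vectors $v,v'$ whose images span the tangent plane of $\M(S)$. In this case
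\[
\frac1{\tau_\mu(M;\rho)}=\pm\frac{\vol_T(v)\vol_{T'}(v')}{\vol_S(v,v')}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $0\to D^\ast(X_1\cup X_2)\to D^\ast(X_1)\oplus D^\ast(X_2)\to D^\ast(X_1\cap X_2)\to0$ is exact and compatible with volume elements up to a fixed sign. In (a) its long exact sequence reduces to the short exact sequence of tangent spaces. In (b) it shows that $D^\ast(M)$ is acyclic exactly when $H^2$ vanishes for both tangles and $H^1(D^\ast(T))\oplus H^1(D^\ast(T'))\to H^1(D^\ast(S))$ is an isomorphism. Both formulas follow from multiplicativity, in which the signs depend only on the dimensions of the cochain and cohomology groups.
\end{proof}

\subsection{The four-punctured sphere}

Let $a,b,a',b'$ be meridians at the NW, SW, NE, SE ends of a tangle, based in front of the diagram and oriented so that $e:=ab=a'b'$. Put
\[
x=\tr e,\qquad y=\tr(a^{-1}a'),\qquad z=\tr(a'b^{-1}).
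\]
The tangle $[0]$ has $a'=a$, and we take $[1]$ to be the crossing with $a'=b$. The reflection $T\mapsto1/T$ exchanges $x$ and $y$ and fixes $z$. The characters of $S$ form the normal cubic surface
\[
Y:\quad\Phi=x^2+y^2+z^2+xyz-2c^2(x+y+z)+c^4+4c^2-4=0;
\]
see \cite{Gol}. Its singular points are the reducible characters $(w,2,2)$, $(2,w,2)$, $(2,2,w)$. The set $x=2$ is the line $y+z=c^2$.

We use the classical twist parameter. The pair $(a,b)$ is reducible exactly when $x\in\{2,w\}$. For other $x$, a unique element of $\mathrm{PGL}_2(\C)$ conjugates $(a,b)$ to $(a',b')$. It commutes with $e\ne\pm1$, so it can be written as $\xi+(e-x/2)$ with $\xi\in\C\cup\{\infty\}$. Thus $(x,\xi)$ are coordinates on $Y\setminus\{x=2,w\}$, and $(a',b')=(a,b)$ means $\xi=\infty$. Set
\[
x=\lambda+\lambda^{-1},\qquad\delta=\frac{\lambda-\lambda^{-1}}2,\qquad\theta=\frac{\xi+\delta}{\xi-\delta},\qquad\nu=\frac{w-x}{x+2}.
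\]
If $e=\mathrm{diag}(\lambda,\lambda^{-1})$, then $a$ has diagonal entries $c\lambda/(\lambda+1)$ and $c/(\lambda+1)$, and the product of its other entries is $\nu$. The matrix $a'$ is obtained by multiplying these two entries by $\theta$ and $\theta^{-1}$. Hence
\begin{gather}
y-2=-\nu(\theta-2+\theta^{-1}),\qquad z-2=\nu\bigl(\lambda\theta+2+(\lambda\theta)^{-1}\bigr),\label{eq:yz}\\
\xi=\delta\,\frac{\theta+1}{\theta-1}=\frac{c^2-x-z}{y-2}-\frac x2,\qquad(y-2)(\xi^2-\delta^2)=(x-2)(x-w).\label{eq:xi}
\end{gather}
The standard volume form on the smooth part of $Y$ becomes
\begin{equation}\label{eq:Omega}
\Omega=\frac{dx\wedge dy}{\Phi_z}=\frac{dx\wedge d\xi}{\xi^2-\delta^2}=-\,d\log\lambda\wedge d\log\theta .
\end{equation}
In a sum $T_1+T_2$ the two tangles share $e$, and $\theta=\theta_1\theta_2$. Equivalently,
\begin{equation}\label{eq:add}
\xi=\frac{\xi_1\xi_2+\delta^2}{\xi_1+\xi_2}=-\frac{z_1-z_2}{y_1-y_2}-\frac x2,\qquad
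y-2=\frac{(\xi_1+\xi_2)^2(y_1-2)(y_2-2)}{(x-2)(x-w)}.
\end{equation}
The tangle $[n]$ has $\theta=(-\lambda)^{-n}$. Taking the mirror image fixes $x,y$ and changes the sign of $\xi$.

\section{The sum of tangles}\label{sec:tangle}

\subsection{A rational tangle}

Let $A=[p/q]$ with $q\geq1$. It is homeomorphic to $[0]$, so $\pi_1(A)$ is a quotient of $\pi_1(S)$ and is free on two meridians. Let $u$ be the trace of their product. It determines the character, and it is a local coordinate on $\M(A)$. We call $u$ \emph{reducible} if $u\in\{2,w\}$ and \emph{irreducible} otherwise.

Let $P$ be the left or the right pair of pants of $A$. We may take its upper meridian as the first generator and fix it to be $\mathrm{diag}(m,m^{-1})$. The representations of $A$ then form the quadric
\[
\OO=\{(u,\beta,\beta^\ast):\beta\beta^\ast=(u-2)(u-w)\},
\]
where $\beta,\beta^\ast$ are the rescaled off-diagonal entries of the second generator. The same holds for $P$ with $x$ in place of $u$. Restriction to $P$ commutes with the diagonal torus, so there are polynomials $g,g^\ast$ such that it is given by
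\begin{equation}\label{eq:res}
(u,\beta,\beta^\ast)\mapsto\bigl(x(u),g(u)\beta,g^\ast(u)\beta^\ast\bigr),\qquad gg^\ast\cdot(u-2)(u-w)=(x-2)(x-w).
\end{equation}
Define $\mathsf T_k$ by $\mathsf T_k(\lambda+\lambda^{-1})=\lambda^k+\lambda^{-k}$. We write $\asymp$ when a ratio is bounded away from $0$ and $\infty$.

\begin{lemma}\label{lem:rat}
\begin{enumerate}[\upshape(a)]
\item The functions $x,y,z$ lie in $\Z[c^2][u]$ and have degrees $q,|p|,|p-q|$. If non-constant, they have leading coefficient $\pm1$. At $c=0$ they are $\pm\mathsf T_q,\pm\mathsf T_p,\pm\mathsf T_{p-q}$, and $\theta\lambda^{p/q}$ is locally constant. For fixed $c$ we have $\theta\asymp\lambda^{-p/q}$ as $\lambda\to\infty$.
\item If $u_0$ is reducible, then $x'(u_0)\neq0$. Restriction identifies the representations of $A$ with $u$ near $u_0$ and those of $P$ with $x$ near $x(u_0)$, and it preserves invariant lines.
\item If $u_0$ is irreducible and $x(u_0)=2$, then $e=1$, and $g,g^\ast$ have simple zeros at $u_0$.
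\item If $u_0$ is irreducible and $x(u_0)=w$, then each of the two pairs of pants preserves exactly one eigenline of $e$, and these lines differ. Near $u_0$, one of $\theta^{\pm1}$ is $x-w$ times a non-vanishing holomorphic function.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $[0]$ we have $(x,y,z)=(u,2,c^2-u)$. The traces of the other simple closed curves on $S$ are obtained along the Farey tree by the rule $z\mapsto2c^2-xy-z$. By induction, a curve whose slope is at distance $k>0$ from that of the tangle has a trace of degree $k$ with leading coefficient $\pm1$, equal to $\pm\mathsf T_k$ at $c=0$. The claims on $\theta$ now follow from \eqref{eq:yz}.

(b) At $c=0$ the reducible values are $\pm2$, where $\mathsf T_q'\ne0$. So $x'(u_0)\neq0$ for transcendental $c$, and \eqref{eq:res} gives $gg^\ast(u_0)\ne0$.

(c) Both pairs of pants are reducible. If $e\neq1$, both preserve its unique eigenline, and $A$ is reducible. So $e=1$ and $g(u_0)=g^\ast(u_0)=0$. The roots of $x-2$ have multiplicity at most two, since this holds at $c=0$.

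(d) Each pair of pants preserves an eigenline of $e$, and they have no common invariant line. By \eqref{eq:yz} the functions $\nu\theta$ and $\nu\theta^{-1}$ are holomorphic at $u_0$, with product $\nu^2$. They do not both vanish, as $(x,y,z)\ne(w,2,2)$.
\end{proof}

The ratio $\vol_A/du$ is a polynomial without zeros, hence a constant $\gamma$. Up to sign, $\gamma$ does not depend on $A$, and $\vol_P=\pm\gamma\,dx$ because $P\times[0,1]=[0]$. For any tangle $T$ we put $\omega_T=\vol_T/\gamma$, so that
\begin{equation}\label{eq:omega}
\omega_A=\pm du,\qquad\omega_{T_1+T_2}=\pm\,\omega_{T_1}\omega_{T_2}/dx.
\end{equation}
The ratio $\vol_S/\Omega$ is also constant. Indeed, it extends to a unit on $Y$, so it is constant on the affine line of characters of each rational tangle. These lines are Zariski dense, and each contains one of the three singular points.

\subsection{The sum of two rational tangles}

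We will use the following standard fact.
\begin{itemize}
\item[($\ast$)] Let $\omega$ be the Poincar\'e residue of a holomorphic volume form along a reduced complete intersection curve, and let $h$ be holomorphic near a point of the curve. Then the residues of $h\omega$ on the branches through this point add up to zero.
\end{itemize}
Let $Q=A_1+A_2$ be a sum of rational tangles and let $\B_Q=\{(u_1,u_2):x_1(u_1)=x_2(u_2)\}$. We call a point of $\B_Q$ \emph{bent} if $x=2$ and both $u_i$ are irreducible.

\begin{lemma}\label{lem:two}
\begin{enumerate}[\upshape(a)]
\item Away from the bent points, $\M(Q)\to\B_Q$ is a local isomorphism, and every non-abelian representation of $Q$ is non-abelian on $S$.
\item A point of $\B_Q$ has exactly one preimage if $x\notin\{2,w\}$ or if exactly one $u_i$ is reducible. If both $u_i$ are reducible, then so is the representation of $Q$.
\item The preimage of a bent point is a copy of $\C^\ast$, with a coordinate $\beta$. It meets the lifts of the two branches of $\B_Q$ in two points $\pm\beta_0$, at which \textup{($\ast$)} applies to $\omega_Q$. On it, $\omega_Q$ is a constant multiple of $d\beta/(\beta^2-\beta_0^2)$, and $y\to\infty$ as $\beta\to0,\infty$.
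\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the common pair of pants. Where $P$ is non-abelian, $\M(Q)$ is the fibre product of the $\M(A_i)$ over $\M(P)$, and $u_1,u_2,x$ are local coordinates on these spaces. If $u_2$ is reducible, Lemma~\ref{lem:rat}(b) identifies the nearby representations of $Q$ with those of $A_1$, and $u_1$ is a local coordinate on $\B_Q$. The case of reducible $u_1$ is symmetric. By Lemma~\ref{lem:rat}(d) these cases cover all points that are not bent. Suppose that $S$ is abelian at such a point. Then one $A_i$ is reducible, hence abelian by Lemma~\ref{lem:rat}(b). The boundary meridians of the other then commute, so $Q$ is abelian. This proves (a) and (b).

For (c), let $X$ be $A_1$, $A_2$ or $P$. Over the whole quadric $\OO$, the complex $D^\ast(X)$ is quasi-isomorphic to $\mathfrak t\to T\OO$, where $\mathfrak t$ is the diagonal Lie algebra. Its volume element is a nowhere vanishing algebraic $2$-form on $\OO$, hence a constant multiple of $du\wedge d\beta/\beta$. By the Mayer--Vietoris sequence, $\omega_Q$ is therefore a constant multiple of the Poincar\'e residue form on $(\OO\times_\OO\OO)/\C^\ast$. Near a bent point, normalize $\beta_1=1$ and write $\beta=\beta_2$ and $\tilde g_i=(u_i-2)(u_i-w)g_i^\ast$. Then $\M(Q)$ is defined by
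\[
F=g_1-\beta g_2=0,\quad F^\ast=\tilde g_1-\beta^{-1}\tilde g_2=0,\qquad\text{and}\qquad
\omega_Q=\mathrm{const}\cdot(2x-c^2)\,\frac{du_1\wedge du_2\wedge d\beta/\beta}{dF\wedge dF^\ast}.
\]
The functions $g_i,\tilde g_i$ have simple zeros. On the fibre, the Jacobian of $(F,F^\ast)$ in $(u_1,u_2)$ is $\beta g_2'\tilde g_1'-\beta^{-1}g_1'\tilde g_2'$, which gives $\beta_0$ and the formula for $\omega_Q$. Off the fibre the equations say $x_1=x_2$ and $\beta=g_1/g_2$. Finally, $e=1$ on the fibre, so the two upper meridians of each $A_i$ form an irreducible pair. Thus both outer upper meridians of $Q$ have non-zero off-diagonal entries, and $y=k_0+k_1\beta+k_{-1}\beta^{-1}$ with $k_{\pm1}\ne0$.
\end{proof}

\subsection{A residue formula}

Let $K=N(T_1+T_2+T_3)$ be a knot, where each $\M(T_i)$ is a smooth curve on which $x$ is nowhere locally constant. Let $\CC$ be the fibre product of these curves over the $x$-line. On $\CC$ we put
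\[
\Theta=\theta_1\theta_2\theta_3,\qquad\xi=\delta\,\frac{\Theta+1}{\Theta-1},\qquad\eta=\xi\,\frac{\omega_{T_1}\omega_{T_2}\omega_{T_3}}{dx^2}.
\]
Neither $\xi$ nor $\eta$ depends on the choice of $\lambda$.

\begin{proposition}\label{prop:res}
The characters in $\X^c_\mu(M)$ with $x\notin\{2,w\}$ are the points of $\CC$ with $x\notin\{2,w\}$ and $\xi=\infty$. Such a character is regular if and only if $\CC$ is smooth there and $\xi$ has a simple pole. In this case
\[
1/\tau_\mu(M;\rho)=2\epsilon\Res_\rho\eta,
\]
where $\epsilon=\pm1$ is independent of $\rho$.
\end{proposition}

\begin{proof}
Let $T=T_1+T_2+T_3$. Over $x\notin\{2,w\}$ we have $\M(T)=\CC$ and $\eta=\pm\xi\omega_T$. The complementary tangle $[0]$ gives the curve $1/\xi=0$ in $Y$, with the form $\pm dx$. Along it, $\Omega=-dx\wedge d(1/\xi)$ by \eqref{eq:Omega}. Lemma~\ref{lem:glue}(b) now gives the statement, with $2$ replaced by the number $\gamma^2\Omega/\vol_S$. Up to sign, this number does not depend on the knot.

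We evaluate it on the figure-eight knot $N([\frac12]+[2]+[0])$. By \eqref{eq:yz} and \eqref{eq:xi}, the tangle $[2]$ has $\xi=-x/2$, and its reflection $[\frac12]$, parametrized by $v=y$, has
\begin{equation}\label{eq:half}
x=2+(w-v)(2-v),\qquad\xi+x/2=w+1-v.
\end{equation}
By \eqref{eq:add} the characters are the roots of $v^2-(c^2-1)v+c^2-1$, and the residues are $\pm1/\sqrt{(c^2-1)(c^2-5)}$. Comparing with \eqref{eq:41} gives the factor $2$.
\end{proof}

\section{The knots $K_n$}\label{sec:counter}

Let $n$ be odd. We write $K_n=N(Q+T_n)$, where
\[
Q=[\tfrac13]+[-\tfrac13],\qquad W=[\tfrac12]+[-\tfrac13],\qquad T_n=[n]+1/W,
\]
and we let $S$ be the boundary sphere of $Q$.

\subsection{The two tangles}

Parametrize $[\pm\frac13]$ by $u=y$. Then
\begin{equation}\label{eq:third}
x=\phi(u):=2+(w-u)(1-u)^2,\qquad\pm\xi+x/2=1+(1-u)(w-u).
\end{equation}
The critical values of $\phi$ are $2$ and $x^\ast=2+\frac4{27}(c^2-3)^3$, and the roots of $\phi=w$ are $2,t,t^{-1}$.

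The curve $\B_Q=\{\phi(u_1)=\phi(u_2)\}$ is the union of the \emph{diagonal} $u_1=u_2$, on which $\theta_Q=1$, and an \emph{off-diagonal} conic. On the conic, let $u_3$ be the third root of $\phi(u)=x$. We have $\xi_1+\xi_2=(u_1-u_2)(1-u_3)$ and $x-w=\prod_i(2-u_i)$, and $(u_1-u_2)^2=(w-u_3)(c^2-6+3u_3)$. So \eqref{eq:add} gives
\begin{equation}\label{eq:Q}
(y_Q+1)(2-u_3)=c^2 .
\end{equation}

The curve $\B_W=\{2+(w-v)(2-v)=\phi(u)\}$ is a smooth Weierstrass cubic without bent points, and $\omega_W=\pm du/(2v-c^2)$. Substitute \eqref{eq:half} and \eqref{eq:third} in \eqref{eq:add} and \eqref{eq:xi}, and exchange $x$ and $y$. This shows that $1/W$ has the boundary character $(x,y_0,y_{-1})$, where
\begin{equation}\label{eq:T}
x=\frac{c^2-v(w+1-u)}{u^2-wu+1},\qquad y_0=\phi(u),\qquad y_{-1}=u(c^2-v-x)+v.
\end{equation}
By \eqref{eq:yz} the boundary character of $T_n$ is $(x,y_n,y_{n-1})$, where
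\begin{equation}\label{eq:rec}
y_{k+1}+xy_k+y_{k-1}=2c^2\qquad(k\in\Z).
\end{equation}
We denote its twist parameters by $\theta_n$ and $\xi_n$.

The substitution
\begin{equation}\label{eq:uv}
u=2-s^2+csx-x^2,\qquad v=x(u+1)-cs
\end{equation}
identifies $\B_W$ birationally with the plane cubic
\[
E:\quad f(s,x)=s^3-cs^2x+(x^2+c^2-3)s-c(x-1)=0,
\]
and turns $du/(2v-c^2)$ into $dx/f_s$. The projective closure $\overline E$ has genus one, so it is smooth, and $\omega_{T_n}=\pm dx/f_s$ is holomorphic on it. Each $y_k$ is a polynomial in $s,x,c$. We note that
\[
f(s,2)=(s-c)(s-m)(s-m^{-1}).
\]

By Lemma~\ref{lem:two}, the map $\M(T_n)\to E$ is a local isomorphism, and it is bijective over $x\notin\{2,w\}$. Indeed, the points of $\B_W$ at which both $u$ and $v$ are reducible have $x\in\{2,w\}$. The only other points not covered by Lemma~\ref{lem:two}(b) are the four with $u\in\{t^{\pm1}\}$ and $v\in\{1+t^{\pm1}\}$. Two of them are $(s,x)=(m^{\pm1},2)$, and the other two are poles of $x$.

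The function $x$ has three simple poles on $\overline E$. At one of them $y_0\asymp x^6$ and $y_{-1}\asymp x^5$, and at the other two $y_0$ is finite. By \eqref{eq:yz}, at these three points we have respectively
\begin{equation}\label{eq:inf}
\theta_n\asymp\lambda^{-n-6},\quad\lambda^{-n},\quad\lambda^{-n}\qquad(\lambda\to\infty).
\end{equation}

Motivated by \eqref{eq:Q}, we put $\sigma=y_n+1$ and define a regular function on $E$ by
\[
\Psi=\sigma^3\bigl(x-\phi(2-c^2/\sigma)\bigr)=(x-2)\sigma^3-\bigl((c^2-4)\sigma+c^2\bigr)(\sigma-c^2)^2.
\]
In the rest of this section the transcendental number $c$ is taken close to $0$.

\begin{lemma}\label{lem:zeros}
\begin{enumerate}[\upshape(a)]
\item The zeros of $y_n-2$ on $E$ have multiplicity at most two, and those with $x\in\{2,w,x^\ast\}$ are simple.
\item The zeros of $\Psi$ on $E$ are simple, and none has $x\in\{2,w\}$.
\end{enumerate}
\end{lemma}

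\begin{proof}
By \eqref{eq:inf}, $y_n$ has $\ell=|n+6|+2|n|$ poles on $\overline E$, counted with multiplicity, and $\Psi$ has $3\ell+3$. We locate that many zeros by letting $c\to0$.

At $c=0$ the curve $E$ is the union of the line $s=0$ and the conic $s^2+x^2=3$, and it is unramified over $x\neq\pm\sqrt3$. By \eqref{eq:T}--\eqref{eq:uv}, $y_n=-\mathsf T_{n+6}(x)$ on the line and $y_n=\mathsf T_n(x)$ on the conic. For odd $k$ we have $\mathsf T_k(\pm\sqrt3)\in\{0,\pm\sqrt3\}$. So each of $y_n-2$ and $\sigma$ has $\ell$ zeros on this curve, all with $x\ne\pm\sqrt3$. Near these zeros, and over $x=\pm2$, the sheets of $E$ depend holomorphically on $(x,c)$.

At $c=0$ the zeros of $y_n-2$ are simple if $x=\pm2$ and double otherwise. By the count above, all zeros for small $c$ are close to these. Since $w$ and $x^\ast$ tend to $-2$, this proves (a).

At $c=0$ the zeros of $\sigma$ are simple and have $x\ne\pm2$. Near each of them, $\phi(u)=x$ has three distinct holomorphic roots $u_j\ne2$, and $\Psi=\prod_j\bigl((2-u_j)\sigma-c^2\bigr)$. Each factor has one simple zero nearby, and the three zeros are distinct when $c\neq0$. Moreover $\Psi=(x+2)\sigma^3$ at $c=0$, which gives three more simple zeros near $x=-2$. We have found $3\ell+3$ distinct zeros, so all are simple. Finally, $\sigma$ is bounded away from $0$ near $x=\pm2$. There $\Psi=4\sigma^3+O(c^2)$ for $x=2$, and $\Psi=c^2(-9\sigma^2+O(c^2))$ for $x=w$.
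\end{proof}

\subsection{The character variety}

\begin{lemma}\label{lem:none}
No irreducible representation of $K_n$ has $x\in\{2,w\}$.
\end{lemma}

\begin{proof}
Suppose first that $e=1$. The representation of $T_n$ then factors through the group of its denominator closure. This is a two-bridge knot of determinant $1$, hence trivial, so $T_n$ is abelian. Then $v\in\{2,w\}$, so $y_0=2$, and $y_n=w$ because $n$ is odd. The two upper meridians of $S$ commute and have $y=w$, so they are inverse to each other. For $Q$ this gives $u_1+u_2=c^2$. But $\phi(u_i)=2$ forces $u_i\in\{1,w\}$, a contradiction.

Suppose now that $e\ne1$. Neither $Q$ nor $W$ is at a bent point. By Lemma~\ref{lem:two}(a) the representation is non-abelian on $S$, so it defines a point of $\M(Q)$ and a point of $E$. If $u_1\ne u_2$, then \eqref{eq:Q} holds by continuity. As $y_Q=y_n$, we get $\Psi=0$, contradicting Lemma~\ref{lem:zeros}(b). If $u_1=u_2$, this is a simple root of $\phi(u)=x$, so the nearby points of $\B_Q$ are diagonal. By continuity $a^{-1}a'=1$ on $S$. The identity is a critical point of the trace, so $y_n-2$ has a multiple zero on $E$. This contradicts Lemma~\ref{lem:zeros}(a).
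\end{proof}

From now on we let $\CC$ be the fibre product of $\B_Q$ and $E$ over the $x$-line. Over $x\notin\{2,w\}$ it is the curve of Proposition~\ref{prop:res}.

\begin{proposition}\label{prop:R}
The knot $K_n$ satisfies \textup{(R)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:none} it suffices to consider a point of $\CC$ with $x\notin\{2,w\}$ and $\xi=\infty$.

If $u_1=u_2$, then $\xi_n$ has a pole, of order $k$ say, and by \eqref{eq:xi} the function $y_n-2$ has a zero of order $2k$. Lemma~\ref{lem:zeros}(a) gives $k=1$ and $x\ne x^\ast$. So $\CC$ is locally isomorphic to $E$, and $\xi=\xi_n$ has a simple pole.

If $u_1\ne u_2$, then $y_Q=y_n$, so $\Psi=0$ by \eqref{eq:Q}. Take a Zariski tangent vector to $\CC$ killed by $d(1/\xi)$. On it $dy_Q=dy_n$, hence $d\Psi=0$. By Lemma~\ref{lem:zeros}(b) its projection to $E$ is zero. Thus $dx=dy_Q=0$, and $du_3=0$ by \eqref{eq:Q}. Both $u_1+u_2$ and $u_1u_2$ are polynomials in $u_3$, so $du_1=du_2=0$ and the vector is zero.

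In both cases the character is regular by Proposition~\ref{prop:res}. Regular characters are isolated in $\X^c_\mu(M)$, so there are finitely many.
\end{proof}

\begin{proposition}\label{prop:dim}
Every component of the character variety of $K_n$ has dimension one.
\end{proposition}

\begin{proof}
Every component has dimension at least one by \cite[Proposition 3.2.1]{CS}. By Proposition~\ref{prop:R}, we only need to bound the dimension of a component $Z$ on which the meridian trace is constant. In this proof $c$ denotes that constant, which is an arbitrary complex number.

Let $X$ be $Q$ or $W$. Its group is generated by its three upper meridians $a_1,a_2,a_3$. Up to finitely many choices, a character is determined by $\tr(a_1^{-1}a_2)$ and $\tr(a_2^{-1}a_3)$, which are the coordinates on $\B_X$, and by $\tr(a_1^{-1}a_3)$, which is a trace on $S$. Therefore restriction of characters from $X$ to $S$ has finite fibres. Also, the characters of $X$ form a set of dimension at most one. Indeed, there is one character over each point of $\B_X$ at which the middle pair of pants is irreducible, and at most a curve of them over each of the finitely many other points.

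If a generic character in $Z$ is irreducible on $S$, it is determined by its restrictions to $Q$ and $T_n$. These are determined up to finitely many choices by the restriction to $Q$, so $\dim Z\le1$.

Otherwise the character of $S$ is constant on $Z$, and hence so are those of $Q$ and $T_n$. Given the representation of $S$, an extension to either side is determined by $a_2$. This matrix lies on a conic, since $\tr a_2$ and $\tr(a_1^{-1}a_2)$ are fixed and $a_1\ne\pm1$. If one side is irreducible, we fix it by conjugation, and at most one parameter remains. If both sides are reducible, their invariant lines differ, so $S$ is conjugate to one of finitely many diagonal representations. Then at most two parameters remain, and the diagonal torus acts on the irreducible representations with finite stabilizers. Again $\dim Z\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

The tangles $Q$ and $W$ are prime, so $K_n$ is a prime knot with an essential Conway sphere \cite{Lic}. In particular it is not a torus knot. By the theorem of Bonahon and Siebenmann \cite[Theorem 1.5]{FG}, a prime arborescent knot is either hyperbolic or a torus knot. So $K_n$ is hyperbolic. In view of Propositions~\ref{prop:R} and~\ref{prop:dim}, it remains to compute $\I(K_n)$.

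We apply the residue theorem, on the smooth projective model of $\CC$, to
\[
\eta=\frac{\xi}{\phi'(u_1)\phi'(u_2)}\,\frac{dx}{f_s}.
\]

\emph{Points with $x\notin\{2,w,\infty\}$.} By ($\ast$), the points at which $\xi$ is finite contribute nothing. By Proposition~\ref{prop:res} and Lemma~\ref{lem:none}, the others contribute $\pm\I(K_n)/2$.

\emph{Points with $x=\infty$.} Here $\theta_Q\asymp1$ by Lemma~\ref{lem:rat}(a), so $\Theta$ tends to $0$ or $\infty$ by \eqref{eq:inf}. Thus $\xi=O(x)$, while $\phi'(u_1)\phi'(u_2)\asymp x^{4/3}$. Since $dx/f_s$ is holomorphic, so is $\eta$.

\emph{Off-diagonal branches with $x\in\{2,w\}$.} We claim that $\Theta$ does not tend to $1$. By \eqref{eq:yz},
\[
y_n-y_Q=(\Theta-1)\,\nu\theta_n^{-1}+(\Theta^{-1}-1)\,\nu\theta_n .
\]
The functions $\nu\theta_n^{\pm1}$ are bounded, because their sum and product are. So $\Theta\to1$ would give $y_n-y_Q\to0$ and then $\Psi=0$, contradicting Lemma~\ref{lem:zeros}(b). Hence $\xi$ is finite for $x=w$ and vanishes for $x=2$. The form $\eta/\xi$ is holomorphic for $x=w$ and has at most a simple pole for $x=2$. So there is no residue.

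\emph{Diagonal branches with $x\in\{2,w\}$.} Here $\xi=\xi_n$, which is finite by \eqref{eq:xi} and Lemma~\ref{lem:zeros}(a). A pole of $\eta$ can only occur at $u_1=u_2=1$, where $x=2$. There $\eta=\xi_n\,du_1/(\phi'(u_1)f_s)$ and $\phi''(1)=2(c^2-3)$. The total contribution is
\begin{equation}\label{eq:extra}
\frac1{2(c^2-3)}\sum_{s\in\{c,\,m,\,m^{-1}\}}\frac{\xi_n}{f_s}(s,2).
\end{equation}

At $s=c$ we have $y_n=w\ne2$, so $\xi_n=0$ by \eqref{eq:xi}. At $s=m$ we use $x$ as a coordinate on $E$ and find
\[
f_s=\frac{1-t}t,\qquad u=t,\qquad v=1+t,\qquad\frac{du}{dx}=-(t+1),\qquad\frac{dv}{dx}=(t+1)(t-2).
\]
By \eqref{eq:T}, both $x+y_0-c^2$ and $y_{-1}-2$ vanish there, with derivatives $(t^2-2)(t^2-t-1)/t$ and $-(t^2-t-1)^2/t$. So \eqref{eq:xi} and \eqref{eq:rec} give
\[
\xi_{-1}=\frac{x+y_0-c^2}{y_{-1}-2}+\frac x2=\frac{1-t}{t^2-t-1}.
\]
For $x=2$, formula \eqref{eq:add} says that $1/\xi$ is additive, and the tangle $[2]$ has $\xi=-1$. Hence $1/\xi_n=1/\xi_{-1}-(n+1)/2$, that is,
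\[
\frac{\xi_n}{f_s}(m,2)=\frac2{R(t)},\qquad R(t)=2t+n-1-(n+3)t^{-1}.
\]
The point $s=m^{-1}$ gives $2/R(t^{-1})$. As all residues add up to zero,
\[
\I(K_n)=\pm\frac2{c^2-3}\left(\frac1{R(t)}+\frac1{R(t^{-1})}\right).
\]
Finally, $R(t)+R(t^{-1})=4n-(n+1)c^2$ and $R(t)R(t^{-1})=4n^2-(n^2-8n-25)c^2-2(n+3)c^4$. \qed

\begin{remark}
At the two non-zero terms of \eqref{eq:extra}, the tangle $Q$ carries a representation of the trefoil group that is abelian on $S$. The tangle $T_n$ carries an irreducible representation with the same character on $S$, but with $e$ parabolic. These are the pairs mentioned in the introduction.
\end{remark}

\section{Montesinos knots and connected sums}\label{sec:mont}

Let $K=N(A_1+A_2+A_3)$ be a knot, where $A_i=[p_i/q_i]$ and $q_i\geq2$, and put $r=\sum p_i/q_i$. The determinant $|r|q_1q_2q_3$ is odd, so $r\ne0$ and at most one $q_i$ is even. The double branched cover $\Sigma$ is a rational homology sphere, Seifert fibred over $S^2(q_1,q_2,q_3)$. The loop $e$ lifts to a regular fibre, which is central and non-trivial in $\pi_1(\Sigma)$. In this section
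\[
\CC=\{(u_1,u_2,u_3):x_1(u_1)=x_2(u_2)=x_3(u_3)\}.
\]
No representation of $K$ has $x=w$ with all $u_i$ irreducible. Otherwise, by Lemma~\ref{lem:rat}(d), the invariant eigenline of $e$ would alternate around a cycle of length three.

We also recall that a reducible character of a knot group can come from a non-abelian representation, or be a limit of irreducible characters, only if $m^2$ is a root of the Alexander polynomial \cite[Section 6]{CCGLS}.

\subsection{Regularity}

\begin{proposition}\label{prop:montR}
The knot $K$ satisfies \textup{(R)}.
\end{proposition}

\begin{proof}
In this proof $c$ varies. The exterior contains no closed essential surface \cite{Oer}. So each component $Z$ of $\X(M)$ is a curve \cite{CCGLS}, and $\mu$ is not a boundary slope \cite[Theorem 2.0.3]{CGLS}. By \cite{CS}, $c$ is then a finite map on the closure $\overline Z$ of $Z$ in the variety of all characters. Choose $\chi_0\in\overline Z$ with $c=0$. It is irreducible because $\Delta_K(-1)\ne0$. Regularity is a Zariski open condition, so it suffices to find one regular point of $Z$. We may assume that $\chi_0$ is not regular.

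At $\chi_0$ the element $\mu^2$ acts trivially on $\g$, and $H^1(D^\ast(M))$ injects into $H^1(\Sigma;\g)$. The $\pi_1(\Sigma)$-module $\g$ is semisimple, so it has a simple summand $V$ with $H^1(\Sigma;V)\neq0$. This summand is non-trivial, and the central element $e$ acts trivially on it. So $V$ is a module over the triangle group $\langle h_1,h_2,h_3\mid h_i^{q_i},h_1h_2h_3\rangle$, and
\[
0<\dim H^1(\Sigma;V)=\sum_i\operatorname{codim}V^{h_i}-2\dim V .
\]
This excludes $\dim V=3$, where each codimension is at most two, and $\dim V=2$, where two of the $h_i$ are reflections. So $V$ is a line on which all $h_i$ act non-trivially. They cannot all act by $-1$, so $V$ is isotropic. Hence $\pi_1(\Sigma)$ acts diagonally, the meridians are antidiagonal, $e=\pm1$, and every $u_i$ is irreducible.

Let $a_1,a_2,a_3$ be the upper meridians of the three pairs of pants, so that $y_i=\tr(a_i^{-1}a_{i+1})$. Put
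\[
\kappa_i=y_i-2,\qquad H=\sum_i\kappa_i^2-2\sum_{i<j}\kappa_i\kappa_j .
\]
At $\chi_0$ the pairs $(a_i,a_{i+1})$ are irreducible, so $y_i\neq\pm2$. The three matrices $a_i^{-1}a_{i+1}$ are diagonal with product $1$, which gives $H=\kappa_1\kappa_2\kappa_3\neq0$. We distinguish three cases.

\emph{Case 1: $e=-1$ at $\chi_0$.} By \eqref{eq:yz}, the relation $\Theta=1$ implies $\nu H+\kappa_1\kappa_2\kappa_3=0$. Thus near $\chi_0$ the equation $1/\xi=0$ implies
\begin{equation}\label{eq:L}
c^2=(x+2)L,\qquad L=1-\kappa_1\kappa_2\kappa_3/H,
\end{equation}
and $L(\chi_0)=0$. By Lemma~\ref{lem:rat}(a) and the Morse lemma with parameter $c^2$, we can replace $u_i$ by a local coordinate $\zeta_i$ such that $x_i+2=\zeta_i^2+c^2k_i(c^2)$, with $k_i$ holomorphic. Write $x+2=\zeta^2$. For $\zeta\ne0$, the equations of $\CC$ together with \eqref{eq:L} become
\[
\zeta_i=\pm\zeta\sqrt{1-k_iL},\qquad c^2=\zeta^2L.
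\]
For each choice of signs, the implicit function theorem solves these for $\zeta_1,\zeta_2,\zeta_3,c^2$ in terms of $\zeta$. So they define a smooth curve near each generic point of $Z$ close to $\chi_0$, and this curve coincides locally with $Z$. At such a point $x\notin\{2,w\}$ and $dc\ne0$ on $Z$. Hence no non-zero tangent vector fixes $c$, and the point is regular.

\emph{Case 2: $e=1$ at $\chi_0$, and $x$ is non-constant on $Z$.} By Lemma~\ref{lem:rat}(c), the double zero of $x_i-2$ persists for $c$ near $0$. As $x-2=(\lambda-1)^2/\lambda$, each $u_i$ is a holomorphic function of $(\lambda,c)$ near $(1,0)$ on each branch of $\CC$. So is $\theta_i$, by \eqref{eq:yz} and $y_i\ne\pm2$. At $c=0$ the function $\Theta$ is a non-zero constant times $\lambda^{-r}$. Hence $\partial\Theta/\partial\lambda\neq0$ nearby, and Proposition~\ref{prop:res} gives a regular point.

\emph{Case 3: $x=2$ on $Z$.} Then $e=1$ on $Z$. We claim that the traceless parts $a_i^\circ$ of the $a_i$ are generically linearly independent. Their Gram determinant is a non-zero multiple of $(c^2-4)H+4\kappa_1\kappa_2\kappa_3$. Suppose that it vanishes on $Z$, and say that $q_1,q_2$ are odd. For $i=1,2$ the representation of $A_i$ factors through a two-bridge knot group generated by $a_i,a_{i+1}$. The Alexander polynomial of that knot does not vanish at $1$, so $\kappa_i\neq0$ at the points of $\overline Z$ with $c=\pm2$. Therefore
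\[
h=\frac{\kappa_3}{c^2-4}=-\frac H{4\kappa_1\kappa_2}
\]
is a regular function on $\overline Z$, and so it is integral over $\Q[c]$. Also $\kappa_3$ is integral over $\Z[c]$, by Lemma~\ref{lem:rat}(a) and the equation $x_3(u_3)=2$. Thus the minimal polynomial of $h$ over $\Q(c)$ has coefficients in $\Q[c]\cap\Z[c,(c^2-4)^{-1}]=\Z[c]$, and $h(\chi_0)=(2-y_3)/4$ is an algebraic integer. But $y_3(\chi_0)\ne\pm2$ is twice the cosine of a rational multiple of $\pi$, so all conjugates of $h(\chi_0)$ lie in $(0,1)$. This is impossible, and the claim follows.

Take an infinitesimal deformation with $c$ fixed at a generic point of $Z$. Differentiating $\tr(a_i^{-1}e)=c$ gives $\tr(a_i^\circ\dot e)=0$ for all $i$, so $\dot e=0$. By \eqref{eq:res} and Lemma~\ref{lem:rat}(c), $\dot u_i=0$. The Gram matrix of the basis $(a_i^\circ)$ is then stationary, so the deformation of $(a_1,a_2,a_3)$ is a conjugation. These three elements and $e$ generate the knot group, so the deformation is trivial.
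\end{proof}

\subsection{Proofs of Theorems \ref{thm:mont} and \ref{thm:sum}}

For $\mathbf u\in\CC$, let $\Res_{\mathbf u}\eta$ be the sum of the residues of $\eta$ on the branches through $\mathbf u$. Let $\I_{\mathbf u}$ be the sum of $1/\tau_\mu$ over the irreducible characters of $K$ that restrict to $\mathbf u$.

\begin{lemma}\label{lem:local}
If $K$ is hyperbolic, then $\I_{\mathbf u}=2\epsilon\Res_{\mathbf u}\eta$ for every $\mathbf u\in\CC$.
\end{lemma}

\begin{proof}
For $x\notin\{2,w\}$ this follows from Propositions~\ref{prop:res} and~\ref{prop:montR} and from ($\ast$).

Suppose that all $u_i$ are reducible. By Lemma~\ref{lem:rat}(b), $\I_{\mathbf u}=0$ and $\eta/\xi$ is holomorphic. By the same lemma, a neighbourhood of $\mathbf u$ lifts to a holomorphic family of non-abelian representations of $A_1+A_2+A_3$. If $\xi$ had a pole at $\mathbf u$, the member at $\mathbf u$ would satisfy $(a',b')=(a,b)$. It would be a non-abelian reducible representation of $K$, contradicting $\Delta_K(t)\ne0$. So the residue is zero.

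Suppose that $x=w$ and all $u_i$ are irreducible. We have seen that $\I_{\mathbf u}=0$. By Lemma~\ref{lem:rat}(d), $\Theta$ is an odd power of $x-w$ times a unit. So $\xi$ is holomorphic at $\mathbf u$, and ($\ast$) applies.

In the remaining cases, after a cyclic permutation, $u_3$ is irreducible, and $(u_1,u_2)$ either has a reducible entry or is bent. Put $Q=A_1+A_2$. Let $\mathsf p(u)\in Y$ be the boundary character of $A_3$, and let $\overline{\mathsf p}(u)$ be its image under $z\mapsto2c^2-xy-z$, that is, under $\xi\mapsto-\xi$. The characters over $\mathbf u$ correspond to the points of $\M(Q)$ over $(u_1,u_2)$ with boundary character $\overline{\mathsf p}(u_3)$. For $\mathsf q\in Y$ with $x(\mathsf q)$ near $x_3(u_3)$, define
\[
G(\mathsf q)=\sum_u\frac{\xi(\mathsf q,\mathsf p(u))}{x_3'(u)}.
\]
Here $u$ runs over the roots of $x_3(u)=x(\mathsf q)$ near $u_3$, and $\xi(\cdot,\cdot)$ is given by \eqref{eq:add}. With $\omega_Q=du_1du_2/dx$, the number $\Res_{\mathbf u}\eta$ is the sum of the residues of $G\omega_Q$ on the branches of $\B_Q$ at $(u_1,u_2)$.

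For fixed $x$ the polynomial $\Phi$ is quadratic, so
\begin{equation}\label{eq:kernel}
\xi(\mathsf q,\mathsf p)+\frac x2=-\frac{z(\mathsf q)-z(\mathsf p)}{y(\mathsf q)-y(\mathsf p)}=\frac{\Phi_y}{\Phi_z}\Bigl(\frac{\mathsf q+\mathsf p}2\Bigr).
\end{equation}
Both denominators vanish only if $\mathsf q=\overline{\mathsf p}$. Writing $G$ as a contour integral against $du/(x_3(u)-x(\mathsf q))$, we see that $G$ is holomorphic off the smooth curve $\overline{\mathsf p}(u)$. By the middle expression in \eqref{eq:kernel}, it stays bounded as $y\to\infty$ on the line $x=2$. By \eqref{eq:Omega}, $G\Omega$ has a simple pole along the curve $\overline{\mathsf p}(u)$, with residue $du$ up to a universal sign. This holds at general points of the curve, and hence at all of them.

Apply Lemma~\ref{lem:glue}(b) to $M=Q\cup A_3$. It shows that each character that is irreducible on $A_3$ is a smooth point of $\M(Q)$ and a simple pole of the corresponding form $G\omega_Q$. It also shows that $1/\tau_\mu$ is a fixed constant times the residue there. By Proposition~\ref{prop:res} this constant is $2\epsilon$, provided that some character has $x\notin\{2,w\}$.

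To find such a character, take a point with transcendental $c$ on the component of a lift of the holonomy. It is generic on this component, so the representation is faithful. If it had $x\in\{2,w\}$, the images of the pants groups in $\pi_1(M)$ would be solvable, hence abelian. For $x=w$ all $u_i$ would then be reducible, and for $x=2$ we would have $e=1$ in $\pi_1(M)$. Both are impossible.

If $u_1$ or $u_2$ is reducible, the lemma now follows from Lemma~\ref{lem:two}(a),(b). If $(u_1,u_2)$ is bent, consider the copy of $\C^\ast$ in Lemma~\ref{lem:two}(c). On it $G\omega_Q$ is holomorphic at $0$ and $\infty$. The singular points $\pm\beta_0$ are not characters of $K$, so $G$ is holomorphic at them. Hence the residues at $\pm\beta_0$ along $\C^\ast$ add up to $-\I_{\mathbf u}/2\epsilon$. By ($\ast$), they are opposite to the residues on the two branches of $\B_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mont}]
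Condition (R) is Proposition~\ref{prop:montR}. Let $K$ be hyperbolic. By Lemma~\ref{lem:local}, it suffices to show that the trace of $\eta$ to the $x$-line has no residue at infinity. By Lemma~\ref{lem:rat}(a), $\Theta\asymp\lambda^{-r}$, so $\xi=\pm\delta\,(1+O(|x|^{-|r|}))$ with the same sign on all sheets. The leading term has trace zero, because $\sum1/x_i'(u)=0$ over the roots of $x_i(u)=x$ when $q_i\ge2$. Since $1/x_i'\asymp x^{1/q_i-1}$, the trace of $\eta$ is
\[
O\bigl(|x|^{\chi-|r|}\bigr)\frac{dx}x,\qquad\chi=\frac1{q_1}+\frac1{q_2}+\frac1{q_3}-1 .
\]
Thus $\I(K)=0$ if $|r|>\chi$. Since $r\ne0$ and at most one $q_i$ is even, $|r|\le\chi$ occurs only for denominators $(2,3,3)$ with $|r|=\frac16$, and $(2,3,5)$ with $|r|=\frac1{30}$. Up to mirror image these are the pretzel knots $P(-2,3,3)$ and $P(-2,3,5)$, which are torus knots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
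In \cite{PY} the hypothesis on longitudes is used only in Propositions 3.1 and 3.2. These compute the cohomology and the torsion of the composing space, the product of a planar surface with the meridian circle. On this space the representation is diagonal, and $\g=\C\oplus L\oplus L^{-1}$, where $\mu$ acts on the line $L$ by $m^2\ne1$. By the K\"unneth formula, $L^{\pm1}$ is acyclic for all eigenvalues of the longitudes. So the cohomology is always that with coefficients in $\C$, and the basis chosen in \cite{PY} remains a basis. The torsion in this basis is continuous in the eigenvalues. Both propositions therefore hold without the hypothesis.

The rest of \cite[Section 3]{PY} now applies unchanged. The components of $\X^c_\mu(M)$ correspond to the tuples $(\rho_1,\dots,\rho_k)$ of irreducible or abelian characters of the $J_j$ that are not all abelian. On each component, the torsion is $(c^2-4)^{k-1}$ times the product of the torsions of the $\rho_j$. Let $\alpha_j\neq0$ be the inverse torsion of the abelian representation of $J_j$. Then
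\[
(c^2-4)^{k-1}\,\I(K)=\prod_{j=1}^k\bigl(\I(J_j)+\alpha_j\bigr)-\prod_{j=1}^k\alpha_j .
\]
If $\I(J_j)=0$ for $j\geq2$, the right-hand side is $\I(J_1)\,\alpha_2\cdots\alpha_k$.
\end{proof}

\begin{thebibliography}{CCGLS94}

\bibitem[B\'en16]{Ben} L.~B\'enard, \emph{Reidemeister torsion form on character varieties}, arXiv:1612.06237.

\bibitem[CCGLS94]{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~D.~Long and P.~B.~Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994), 47--84.

\bibitem[CGLS87]{CGLS} M.~Culler, C.~McA.~Gordon, J.~Luecke and P.~B.~Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem[CS83]{CS} M.~Culler and P.~B.~Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983), 109--146.

\bibitem[Dub12]{Dub} J.~Dubois, \emph{Behavior of the $\mathrm{SU}(2)$-Reidemeister torsion form by mutation}, arXiv:1203.4672.

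\bibitem[FG09]{FG} D.~Futer and F.~Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, Proc. London Math. Soc. 98 (2009), 325--364.

\bibitem[GKY21]{GKY} D.~Gang, S.~Kim and S.~Yoon, \emph{Adjoint Reidemeister torsions from wrapped M5-branes}, Adv. Theor. Math. Phys. 25 (2021), 1819--1845.

\bibitem[Gol09]{Gol} W.~M.~Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory II, Eur. Math. Soc., 2009.

\bibitem[Lic81]{Lic} W.~B.~R.~Lickorish, \emph{Prime knots and tangles}, Trans. Amer. Math. Soc. 267 (1981), 321--332.

\bibitem[Mar15]{Mar} J.~March\'e, \emph{Character varieties in $\mathrm{SL}_2$ and Kauffman skein algebras}, arXiv:1510.09107.

\bibitem[Oer84]{Oer} U.~Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984), 209--230.

\bibitem[PP11]{PP} L.~Paoluzzi and J.~Porti, \emph{Non-standard components of the character variety for a family of Montesinos knots}, arXiv:1111.0933.

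\bibitem[Por97]{Por97} J.~Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. 128 (1997), no.~612.

\bibitem[PY23]{PY} J.~Porti and S.~Yoon, \emph{The adjoint Reidemeister torsion for the connected sum of knots}, Quantum Topol. 14 (2023), 407--428. Numbering as in arXiv:2104.08150.

\bibitem[TTY26]{TTY} R.~Tange, Y.~Terashima and Y.~Yamaguchi, \emph{Integrality of genus-$g$ indices with adjoint Reidemeister torsions of twist knots}, arXiv:2606.27006.

\bibitem[TeY26]{TeY} Y.~Terashima and Y.~Yamaguchi, \emph{Gang--Kim--Yoon integrality conjectures on adjoint Reidemeister torsions for torus knots}, arXiv:2605.19460.

\bibitem[Til04]{Til} S.~Tillmann, \emph{Character varieties of mutative 3-manifolds}, Algebr. Geom. Topol. 4 (2004), 133--149.

\bibitem[TrY21]{TrY} A.~T.~Tran and Y.~Yamaguchi, \emph{Adjoint Reidemeister torsions of once-punctured torus bundles}, arXiv:2109.07058.

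\bibitem[Tur86]{Tur} V.~G.~Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys 41 (1986), 119--182.

\bibitem[Yoo22a]{Yoo22a} S.~Yoon, \emph{A vanishing identity on adjoint Reidemeister torsions of twist knots}, Algebr. Geom. Topol. 22 (2022), 227--249.

\bibitem[Yoo22b]{Yoo22b} S.~Yoon, \emph{Adjoint Reidemeister torsions of two-bridge knots}, Proc. Amer. Math. Soc. 150 (2022), 4543--4556.

\end{thebibliography}

\end{document}
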